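# Near-optimal contraction bounds for finite-ranged tensor networks and quantum circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wahl and Strelchuk showed that $n$ tensors of at most $M$ entries, represented by balls in $\mathbb R^d$ that overlap at most $k$-fold, can be contracted in $\mathrm{poly}(n)\,M^{a_dk^{1/d}n^{1-1/d}}$ operations, where $a_2\approx7.46$ and $a_d$ grows like $d^{3/2}$. We lower the coefficient to $1.07$ in two and three dimensions, and below $1.6$ in every dimension. No choice of contraction order can improve our worst-case exponent by more than a factor $5/3$ in the plane, or $3.6$ in any dimension. We also show that every $d$-dimensional circuit with $G$ finite-ranged gates can be simulated in time $2^{O(G^{d/(d+1)})}$ and polynomial space, whereas the earlier bound can be as large as $2^{\Theta(G)}$. A finer bound, set by the gates inside a single cube, gives the optimal order of the contraction exponent in terms of qubit number, gate number, gates per qubit and gate range.

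***Introduction. –*** Tensor network contraction is the standard classical benchmark for quantum circuits. Its cost is exponential in a treewidth [2], which is hard to compute. It is therefore useful to have guarantees that can be read off from the layout.

Wahl and Strelchuk [1] obtained such guarantees by recursively applying the Sphere Separator Theorem [3]. For networks, they proved the bound quoted in the abstract, with the smaller coefficient $5.37$ for planar graphs. For circuits with $G$ two-qubit gates of range $\lambda$, at most $F$ of which act on any one qubit, they obtained the exponent $O(\lambda F^{1/d}G^{1-1/d})$. Two questions remain. How small can the coefficient in the exponent be? And is there a bound in terms of $G$ alone? The circuit exponent above is linear in $G$ when $F\sim G$.

Related work answers neither question. Exponents of order $\sqrt n$ for planar networks appear in Refs. [4,5]. Gazit and Miller [6] bound a single planar separator by a Euclidean norm of degrees. Fox and Tidor [7] refine the dependence of sphere separators on the overlap, with dimension-dependent constants. For planar networks one can also start from the branchwidth bound $\sqrt{4.5n}$ of Fomin and Thilikos [8] and assign each tensor to the side holding most of its bond weight. This gives the coefficient $\frac34\sqrt{4.5}\approx1.59$, the best we know how to extract from the literature.

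For circuits on a grid, Refs. [9,10] give bounds in terms of depth. Recent preprints claiming to refute the Exponential Time Hypothesis imply time $2^{O(G/\sqrt{\log G})}$ for arbitrary circuits over a fixed gate set [11]. This is weaker than our bound for finite-ranged gates. It does undermine conditional lower bounds such as that of Ref. [5], so we prove unconditional ones for contraction orders.

Most of the loss in Ref. [1] comes from adding up separators along a hierarchy. We avoid this sum. If no good order exists, a duality theorem orients all cheap cuts consistently. Helly's theorem then places the obstruction at one point, and a cheap cut through that point gives a contradiction. The duality is that of Refs. [12,13], and random great spheres were used as separators in Refs. [3,14]. To our knowledge, their combination through Helly's theorem is new.

We first treat tensor networks, then circuits, and then give examples that establish the lower bounds. The Supplemental Material (SM) contains the polynomial-space algorithms and a proof of the duality.

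***Tensor network contractions. –*** Let $V$ be a set of $n$ tensors in which every index joins two distinct tensors. The *weight* of a bond is the binary logarithm of its dimension. For $A\subseteq V$, let $\kappa(A)$ be the total weight of the bonds between $A$ and its complement $\bar A$. Put $w_v=\kappa(\{v\})$ and $\mu=\log_2M\ge1$, so that $w_v\le\mu$.

Merging two already contracted sets $A$ and $B$ takes $2^\tau$ multiplications and at most as many additions, where
$$\tau=\tfrac12\left[\kappa(A)+\kappa(B)+\kappa(A\cup B)\right].\tag{1}$$
This is the total weight of the bonds running between $A$, $B$ and the rest. The *width* $W$ of a contraction order is its largest $\tau$. The order costs between $2^W$ and $2n2^W$ operations.

A network is *$k$-ply in $\mathbb R^d$* if each tensor has a closed ball of positive radius, bonded tensors have intersecting balls, and no point is interior to more than $k$ balls. This includes the networks of Theorem 1 in Ref. [1]. By Koebe's circle packing theorem, it also includes every planar network, with $d=2$ and $k=1$.

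Define
$$\gamma_d=\frac1\pi\Big(d\int_0^\pi\sin^{d-1}t\,dt\Big)^{1/d},\qquad g_d=\frac1{1-0.675^{\,1-1/d}},$$
and let $h_2=5/3$, $h_3=2$, and $h_d=(d+2)/2$ for $d\ge4$. Write $\|w\|=(\sum_vw_v^{d/(d-1)})^{1-1/d}$, which is at most $\mu n^{1-1/d}$.

**Theorem 1.** *For $d\ge2$ and $\epsilon>0$ there is a constant $C$ such that the following holds for every $k$-ply network in $\mathbb R^d$.*

*(a) Some contraction order has width at most $(1+\epsilon)h_d\gamma_dk^{1/d}\|w\|+Ck\mu$. In particular, the number of operations needed is at most*
$$2n\,M^{(1+\epsilon)h_d\gamma_dk^{1/d}n^{1-1/d}+Ck}.$$

*(b) The network can be evaluated in polynomial space with at most*
$$3n\,M^{(1+\epsilon)g_d\gamma_dk^{1/d}n^{1-1/d}+Ck}$$
*operations. Given the balls, the evaluation scheme is found in expected polynomial time in real arithmetic.*

The coefficients of $k^{1/d}n^{1-1/d}$ compare as follows.

| | $d=2$ | $3$ | $4$ | $5$ | $d\to\infty$ |
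|---|---|---|---|---|---|
| Ref. [1] | 7.46 | 7.72 | 8.92 | 10.4 | $\sim d^{3/2}/\sqrt{2\pi}$ |
| Theorem 1(a) | **1.07** | **1.07** | **1.46** | **1.59** | $\sim d/2\pi$ |
| Theorem 1(b) | 3.57 | 2.32 | 1.90 | 1.69 | **0.98** |
| Lower bound $\gamma_d$ (Theorem 3) | 0.63 | 0.53 | 0.48 | 0.45 | 0.31 |

Both $\gamma_d$ and $g_d$ decrease with $d$, with $g_6<3.6$ and $g_6\gamma_6<1.56$. The better of our two coefficients is therefore always below $1.6$ and below $3.6\gamma_d$.

The proof uses the following classical result and two lemmas.

**Helly's Theorem.** *If every $D+1$ or fewer members of a finite family of convex sets in $\mathbb R^D$ have a common point, then all members do.*

Inverse stereographic projection turns the balls into caps $C_v$ on the unit sphere $S^d$. It preserves intersections and ply, as does any subsequent Möbius transformation. Let $z_v$ be the center of $C_v$ and $\theta_v\in(0,\pi)$ its angular radius.

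**Lemma 1.** *There is a constant $C_0(d,\epsilon)\ge2$ such that, for any such caps and any numbers $0\le w_v\le\mu$,*
$$\sum_v\frac{w_v\theta_v}{\pi}\le c:=(1+\epsilon)\gamma_dk^{1/d}\|w\|+C_0k\mu.\tag{2}$$
*With $w_v=\kappa(\{v\})$ and $\xi$ uniform on $S^d$, the set $A=\{v:\xi\cdot z_v>0\}$ satisfies $\mathbb E\,\kappa(A)\le c$.*

**Proof:** A cap of radius $\theta$ has normalized volume
$$\sigma(\theta)=\frac{d}{(\pi\gamma_d)^d}\int_0^\theta\sin^{d-1}t\,dt .$$
For $\theta\le\pi/2$ this gives
$$\sin\theta\le\pi\gamma_d\,\sigma(\theta)^{1/d}\le\theta.\tag{3}$$
The ply bound gives $\sum_v\sigma(\theta_v)\le k$. Fix $0<\eta\le\pi/2$ with $\eta/\sin\eta\le1+\epsilon$. Caps with $\theta_v\le\eta$ obey $\theta_v/\pi\le(1+\epsilon)\gamma_d\sigma(\theta_v)^{1/d}$. By Hölder's inequality they contribute at most the first term of $c$. There are at most $k/\sigma(\eta)$ other caps, each contributing at most $\mu$. This proves (2) with $C_0=1/\sigma(\eta)$.

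A random equator separates two points at angle $\phi$ with probability $\phi/\pi$. For a bond $uv$ we have $\phi\le\theta_u+\theta_v$. Summing over bonds bounds $\mathbb E\,\kappa(A)$ by the left side of (2). ∎

Given a threshold $c$, call $A$ *cheap* if $\kappa(A)\le c$. A *$(c,m)$-tree* is a tree of maximum degree at most $m$, with each tensor on its own leaf, in which every edge splits $V$ into two cheap sets. Empty leaves are allowed.

**Lemma 2** (tangle–tree duality, cf. [12,13]). *Let $m\ge3$ and $c\ge\max_vw_v$. If there is no $(c,m)$-tree, then some cheap sets can be declared* small *so that:*

*(i) the empty set and all singletons are small;*

*(ii) for every cheap $A$, either $A$ or $\bar A$ is small;*

*(iii) no $m$ or fewer small sets cover $V$.*

Properties (ii) and (iii) imply:

*(iv) a cheap set covered by at most $m-1$ small sets is small.*

A $(c,m)$-tree yields a contraction order once each node is refined into nodes of degree three and the tree is rooted at a leaf. The value of $\tau$ at a node does not depend on the root. At an original node, the branches partition $V$ into cheap sets $B_1,\dots,B_m$, some possibly empty. The bonds between them have total weight $E\le mc/2$. Hence any refinement has
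$$W\le mc/2.\tag{4}$$

For $m=4$, the three ways of splitting the branches into two pairs have cut weights summing to $2E\le4c$. One of them has weight at most $4c/3$. Choosing it gives $W\le5c/3$ by (1).

For $m=5$, averaging gives two disjoint pairs of branches whose two joining weights sum to at least $E/5$. Merging either pair has $\tau\le2c$, and the remaining node has $\tau\le4E/5\le2c$.

Thus a $(c,d+2)$-tree always gives $W\le h_dc$.

**Proof of Theorem 1:** Part (b) is proved in the SM. For part (a), take $c$ from (2) and $m=d+2$. Suppose that there is no $(c,m)$-tree, and take the small sets of Lemma 2.

Shrink the configuration before projecting it, so that every cap is smaller than a hemisphere. Then $C_v=\{x\in S^d:x\cdot y_v\ge1\}$ with $y_v=z_v/\cos\theta_v$. For each small set $A$, define
$$\Pi_A=\operatorname{conv}\{y_v:v\notin A\}\subset\mathbb R^{d+1}.$$
By (iii), any $d+2$ of these polytopes share some $y_v$. By Helly's theorem, a point $q$ lies in all of them.

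*Case $|q|\ge1$.* Put $x=q/|q|$ and $Z=\{v:x\in C_v\}$. Take two points close to $x$, on opposite sides of it along a generic great circle. Every cap containing $x$ has one of them in its interior, so $|Z|\le2k$. Since $c\ge2k\mu$, every subset of $Z$ is cheap. Adding one tensor at a time and using (iv) shows that $Z$ is small. But $x\cdot y<1$ for all $y\in\Pi_Z$, whereas $x\cdot q\ge1$. This is a contradiction.

*Case $|q|<1$.* Represent $x\in S^d$ by the ray through $(1,x)\in\mathbb R\times\mathbb R^{d+1}$. Represent the cap $\{x:x\cdot y\ge t\}$, whose center is $y/|y|$, by the ray through $(t,y)$. Membership in a cap is decided by the sign of the Lorentz product $x\cdot y-t$. An orthochronous Lorentz transformation therefore acts on the sphere as a Möbius map and acts linearly on the vectors representing caps.

Since $(1,q)$ is timelike, one such transformation sends it to a multiple of $(1,0)$. Let $(t_v,y_v')$ be the image of $(1,y_v)$. By linearity,
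$$0\in\operatorname{conv}\{y_v':v\notin A\}\quad\text{for every small }A.\tag{5}$$
Apply Lemma 1 to the transformed caps. It gives a direction $\xi$, orthogonal to no $y_v'$, for which the complementary sets $A_\pm=\{v:\pm\,\xi\cdot y_v'>0\}$ are cheap. One of them is small by (ii). All $y_v'$ with $v$ outside that set lie strictly on one side of $\xi^\perp$, contradicting (5).

A $(c,d+2)$-tree therefore exists, and $W\le h_dc$. ∎

For planar networks the coefficient is $10/(3\pi)\approx1.061$, compared with the values $5.37$ and $1.59$ above. Part (a) proves that the order exists, and we do not claim an efficient search for it in general. In the planar case, however, the proof gives a tree of degree three with all cuts at most $4c/3$. When the bond dimensions are powers of two, the Seymour–Thomas algorithm [15] finds a tree minimizing the largest cut in polynomial time. By (1), that tree has $W\le2c$, which is the coefficient $4/\pi<1.28$.

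***Classical simulation of quantum circuits. –*** Place $N$ qubits in $\mathbb R^d$ at mutual distances at least $1$. Let $U$ consist of single-qubit gates and $G\ge1$ two-qubit gates of range at most $\lambda\ge1$. Let $f_i$ count the two-qubit gates on qubit $i$, and put $F=\max_if_i$. As in Ref. [1], the task is to compute $\langle\mathbf0|U^\dagger PU|\mathbf0\rangle$ for a product $P$ of single-qubit projectors. Below, implied constants depend only on $d$, and we omit factors polynomial in the circuit size.

Split each two-qubit gate of $U$ and $U^\dagger$ into two tensors joined by a bond of dimension $4$. Absorb all single-qubit operators and states; qubits with $f_i=0$ contribute scalars. The resulting *circuit network* has $4G$ tensors of weight at most $4$. The tensors on each qubit form a chain with bonds of dimension $2$. We order them in time, first through $U$ and then through $U^\dagger$, with the two halves of a gate consecutive.

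Theorem 1 already improves the constants of Ref. [1]. Contract each chain into one tensor, of weight $4f_i$, and give it a ball of radius $\lambda/2$. Comparing volumes shows $k\le(1+\lambda)^d$. For fixed $\epsilon$ this gives
$$W\le4(1+\epsilon)h_d\gamma_d(1+\lambda)\|f\|+O(\lambda^dF),$$
where $\|f\|\le F^{1/d}(\sum_if_i)^{1-1/d}$. For $d=2$ the coefficient is $4.25$, in place of $8a_2\approx59.7$. For a planar coupling graph we get $4.25\|f\|+O(F)$, whereas the nearest-neighbor exponent of Ref. [1] exceeds $15\|f\|$.

To change the scaling, we contract in time order wherever few qubits are involved. Draw each gate as the straight segment between its qubits. For a closed axis-parallel cube $Q$ of side $s(Q)>0$, let $N(Q)$ count the qubits in $Q$, and let $\mathcal L(Q)$ be the total length of the parts of the segments inside $Q$. Define
$$\Phi=1+\sup_Q\,\min\Big\{N(Q),\ \frac{\mathcal L(Q)}{s(Q)}\Big\}$$
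and
$$\Psi=\min\big\{N,\ G,\ (\lambda G)^{d/(d+1)},\ \lambda F^{1/d}G^{1-1/d}\big\}.$$

**Theorem 2.** *For every $d\ge1$:*

*(a) The circuit can be simulated deterministically in time $2^{O(\Phi)}$, including the search for a contraction order.*

*(b) $\Phi=O(\Psi)$.*

*(c) The circuit can be simulated in polynomial space and time $2^{O((\lambda G)^{d/(d+1)})}$.*

**Proof:** (a) Put $m=6^d+2$ and $c=15(6^d+1)\Phi$. Suppose that the circuit network has no $(c,m)$-tree, and take the small sets of Lemma 2. Identify a set $R$ of qubits with the set of its tensors, and write $|R|$ for its number of qubits. Then $\kappa(R)$ is four times the number of gates with exactly one qubit in $R$.

We first observe that
$$\kappa(R)+|R|+2\le c\quad\Longrightarrow\quad R\text{ is small}.\tag{6}$$
Indeed, consider an initial segment of $R$ in time order. Its boundary consists of bonds leaving $R$, at most one chain bond per qubit, and at most one further gate bond. Every initial segment is thus cheap, and hence small by induction and (iv).

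For a dyadic cube $Q$ of side $s$, let $3Q$ be the concentric cube of side $3s$. Call $Q$ *crowded* if $N(3Q)>\Phi$. In that case $\mathcal L(3Q)\le3s\Phi$ by the definition of $\Phi$.

Consider the concentric cube of half-side $t\in[s/2,3s/2]$. The $\ell_\infty$ distance from the center is $1$-Lipschitz. So the values of $t$ for which a given gate is cut have measure at most the length of its segment inside $3Q$. For crowded $Q$, some $t$ therefore cuts at most $3\Phi$ gates. The qubits in that cube form a set $R_Q$ that contains all qubits of $Q$, lies in $3Q$, and has $\kappa(R_Q)\le12\Phi$.

We show by induction on the side that every $R_Q$ is small. The induction is well founded because sufficiently small cubes are never crowded. The cube $3Q$ consists of $6^d$ dyadic cubes $Q'$ of side $s/2$. Remove from $R_Q$ the sets $R_{Q'}$ of the crowded ones, and call the remainder $R$. Each of its qubits lies in an uncrowded $Q'$, so
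$$|R|\le6^d\Phi,\qquad\kappa(R)\le12(6^d+1)\Phi .$$
By (6), $R$ is small. The cheap set $R_Q$ is now covered by at most $6^d+1$ small sets, so it is small by (iv).

If $N\le\Phi$, then $V$ is small by (6). Otherwise, choose the origin so that one dyadic cube $Q$ contains all qubits. It is crowded, and $V=R_Q$ is small. Both cases contradict (iii).

By (4), some order has width $O(\Phi)$. For networks of bounded degree and bond dimension with optimal width $W$, the algorithm of Markov and Shi [2] finds and executes an order of width $O(W)$ in time $2^{O(W)}$. This proves (a).

(b) Let $Q$ have side $s$. Clearly $N(Q)\le N$ and $\mathcal L(Q)/s\le\sqrt d\,G$. Next, $N(Q)=O((1+s)^d)$ and $\mathcal L(Q)/s\le\lambda G/s$. Using the first estimate for $s\le(\lambda G)^{1/(d+1)}$ and the second otherwise gives the third term of $\Psi$.

Finally, the number of segments meeting $Q$ is at most
$$\min\{G,\ O(F(s+\lambda)^d)\}=O\big(F^{1/d}G^{1-1/d}(s+\lambda)\big).$$
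Each contributes at most $\min\{\lambda,\sqrt d\,s\}\le(1+\sqrt d)\lambda s/(s+\lambda)$ to $\mathcal L(Q)$. This gives the fourth term.

Part (c) is proved in the SM. ∎

The last term of $\Psi$ is the exponent of Ref. [1]. At fixed range, the third term is asymptotically smaller whenever $F\gg G^{1/(d+1)}$. In particular, every finite-ranged circuit in the plane can be simulated in time $2^{O(G^{2/3})}$, whatever its depth and however its gates are distributed.

***Examples. –*** The first two examples prove the following theorem, using the standard method of bounding cuts by routing paths [16]. The third shows that $\Phi$ can be much smaller than $\Psi$.

**Theorem 3.** *Let $d\ge2$.*

*(a) For every $\epsilon>0$ there are $k$ and $M$ with the following property. For all large $n$, some $k$-ply network in $\mathbb R^d$, with at most $n$ tensors of at most $M$ entries, has width at least $(1-\epsilon)\gamma_dk^{1/d}n^{1-1/d}\mu$ in every order.*

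*(b) For all $\lambda\ge1$ and positive integers $N,F,G$ with $F\le G\le FN$, some circuit on $\mathbb Z^d$ has $O(N)$ qubits, $O(G)$ gates, $O(F)$ gates per qubit and range at most $\lambda$, and its network has width $\Omega(\Psi)$ in every order.*

Both proofs use one observation. Mark at least two tensors. In a given order, consider the first merge that produces a set containing more than half of the marks. Each of its three parts contains at most half of them. Two independent uniformly random marked tensors therefore lie in different parts with probability at least $1/2$. We call this the *central merge*.

**1. Isotropic networks on a sphere:** The sphere $S^d$ can be partitioned into $n$ cells of equal volume and diameter at most $\delta=C_1n^{-1/d}$, where $C_1$ depends only on $d$ [17]. Fix a large integer $K$ and put $\theta=K\delta$. Give each cell a tensor and a cap of radius $\theta+\delta$ centered in the cell. If a cap contains a point, its whole cell lies within $\theta+2\delta$ of that point. By (3), no point lies in more than
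$$k=\big\lfloor n\,[(K+2)\delta/(\pi\gamma_d)]^d\big\rfloor$$
caps. This number is independent of $n$.

Join two independent uniform points by a shortest geodesic, and divide it into the fewest equal steps of length at most $2\theta$. For $u\ne v$, let $\nu_{uv}$ be the expected number of steps with one end in each of the cells $u$ and $v$. If $\nu_{uv}>0$, the two caps intersect. By (3), each cell has at most $D$ such neighbors, for an integer $D$ independent of $n$.

The mean geodesic length is $\pi/2$, so the mean number of steps is at most $\pi/(4\theta)+1$. Rotational invariance then gives
$$\sum_v\nu_{uv}\le\Delta:=\frac{\pi+4\theta}{2\theta n}.$$
Give the bond $uv$ the weight $\lceil KD\,\nu_{uv}/\Delta\rceil$. Every tensor then has weight at most $\mu=(K+1)D$.

Mark all tensors. If the two random points lie in different parts of the central merge, some step crosses between parts. The crossing pairs thus have $\sum\nu_{uv}\ge1/2$, and
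$$W\ge\frac{KD}{2\Delta}\ge\frac{K^2}{(K+1)(K+2)}\cdot\frac{\pi}{\pi+4\theta}\,\gamma_dk^{1/d}n^{1-1/d}\mu .$$
Delete the at most $k$ tensors whose caps contain a chosen pole, together with their bonds, and project from that pole. This gives a $k$-ply network in $\mathbb R^d$ and lowers the optimal width by at most $k\mu$. Taking first $K$ and then $n$ large proves Theorem 3(a). ∎

**2. Block circuits:** Put $\ell=\max\{1,\lfloor\lambda/\sqrt d\rfloor\}$ and $B=\ell^d=\Theta(\lambda^d)$. Take a cubic array of $K^d$ lattice blocks of side $\ell$, with $K\ge2$, and use the same $b\le B$ sites in each. Couple the sites within each block by the same bounded-degree expander, and couple corresponding sites of adjacent blocks. Run $T\le K$ rounds, each with one gate per coupling. This circuit has range at most $\lambda$, $bK^d$ qubits, $O(bK^dT)$ gates and $O(T)$ gates per qubit.

Mark one tensor of $U$ for each qubit and round. The marks are the vertices of the Cartesian product $\Gamma$ of the expander, $d$ paths on $K$ vertices and one path on $T$ vertices. Each edge of $\Gamma$ corresponds to a short path in the network, and each bond lies on $O(1)$ of these paths. The central merge therefore cuts $O(W)$ edges of $\Gamma$.

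Every nontrivial factor of $\Gamma$ has edge expansion $\Omega(1/K)$. Hence, if a copy of a factor has $j$ vertices and $e$ cut edges, two random vertices of that copy lie in different parts with probability $O(Ke/j)$.

Pass from one random vertex of $\Gamma$ to another by changing one coordinate at a time. Each change is a uniform pair in a uniform copy of the corresponding factor. A union bound gives $1/2\le O(KW/|\Gamma|)$, that is,
$$W=\Omega(bK^{d-1}T).$$

It remains to choose the parameters.

- If $\Psi\le B$, take $b=\lceil\Psi\rceil$, $K=2$ and $T=1$. There are $O(\Psi)$ qubits and gates.
- If $B<\Psi\le BF^d$, take $b=B$ and $K=T=\lceil(\Psi/B)^{1/d}\rceil\le F$. There are $O(\Psi)$ qubits and $O(\Psi^{1+1/d}/\lambda)=O(G)$ gates.
- If $\Psi>BF^d$, take $b=B$, $T=F$ and $K=\lceil(\Psi/(BF))^{1/(d-1)}\rceil>T$. Since $\Psi^d\le\lambda^dFG^{d-1}$, there are $O(G)$ gates and $O(G/F)=O(N)$ qubits.

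In each case $bK^{d-1}T\ge\Psi$, which proves Theorem 3(b). ∎

**3. A lattice with two busy lines:** On an $L\times L$ lattice, apply one gate to every edge and $L$ further gates to each edge of one row and one column, in any time order. Both exponents of Ref. [1] are $\Theta(L^{3/2})$, the state-vector exponent is $L^2$, and $\Psi=\Theta(L^{4/3})$. A square of side $s$ contains gate length $O(Ls)$, so $\Phi=O(L)$. The simulation time is thus $2^{O(L)}$.

***Conclusion. –*** The best worst-case coefficient for contracting $k$-ply networks lies between $\gamma_d$ and $\min\{h_d,g_d\}\gamma_d$, so it stays between two positive constants in all dimensions. For circuits in $d\ge2$, the worst-case contraction exponent is $\Theta(\Psi)$, up to constant factors in the parameters. We have not optimized the constants in Theorem 2 or tested the algorithms numerically. Closing the factor $5/3$ in the plane, and finding the orders of Theorem 1(a) efficiently, remain open.

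Our lower bounds concern pairwise contraction only, but lowering the power $d/(d+1)$ by any method would have wider consequences. An arbitrary circuit with $j$ two-qubit gates fits in a cube of side $O(j^{1/d})$, where swaps turn it into $O(j^{1+1/d})$ nearest-neighbor gates. A smaller power would therefore simulate all circuits in time $2^{O(j^{1-\epsilon})}$ for some $\epsilon>0$, well beyond the bound of Ref. [11].

## Supplemental Material

### Proof of Lemma 2

We adapt the standard argument [12,13]. Checking one bond at a time gives
$$\kappa(A\cap B)+\kappa(A\cup B)\le\kappa(A)+\kappa(B),\tag{S1}$$
$$\kappa(A\setminus B)+\kappa(B\setminus A)\le\kappa(A)+\kappa(B).\tag{S2}$$

Call a family $\mathcal F$ of cheap sets *closed* if it contains every cheap subset of each member. An *$\mathcal F$-tree* is a tree with at least one edge and maximum degree at most $m$. Its leaves carry disjoint, possibly empty, members of $\mathcal F$ that cover $V$, and all its edges define cheap cuts.

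The empty set and the singletons form a closed family, which has no tree by assumption. Extend it to a maximal closed family $\mathcal F$ without a tree, and declare its members small. Property (i) holds.

For (iii), suppose that $m$ small sets cover $V$, padding with empty sets if needed. Choose them with minimum total size. If two of them intersect, (S2) shows that one can be replaced by its difference with the other without increasing its $\kappa$. This contradicts minimality. The sets are therefore disjoint, and they label a star that is an $\mathcal F$-tree, a contradiction.

For (ii), suppose that $A$ is cheap and neither $A$ nor $\bar A$ is small. Choose inclusion-minimal cheap sets $A_1\subseteq A$ and $A_2\subseteq\bar A$ that are not small. Each family $\mathcal F\cup\{A_i\}$ is closed, so by maximality it has a tree $T_i$. Exactly one leaf of $T_i$ carries $A_i$, because there is no $\mathcal F$-tree and $A_i\ne\emptyset$.

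Choose $X$ minimizing $\kappa$ subject to $A_1\subseteq X\subseteq\bar A_2$. It is cheap, since $A$ is a candidate. For $Y\subseteq\bar A_2$, minimality gives $\kappa(Y\cup X)\ge\kappa(X)$, and so (S1) gives $\kappa(Y\cap X)\le\kappa(Y)$. In the same way, $\kappa(Y\cap\bar X)\le\kappa(Y)$ for $Y\subseteq\bar A_1$.

Delete the two special leaves and join their former neighbors by an edge. Intersect the remaining labels of $T_2$ with $X$, and those of $T_1$ with $\bar X$. The new edge defines the cut $X$. All other cuts stay cheap by the inequalities above, and all labels stay in $\mathcal F$ because it is closed. We have built an $\mathcal F$-tree, a contradiction. ∎

### Polynomial-space contraction: proof of Theorem 1(b)

Put $\alpha=1-1/d$ and $\Lambda(n)=(1+\epsilon)g_d\gamma_d\,\mu k^{1/d}n^\alpha$. Let $K$ be a large constant depending on $d$ and $\epsilon$. For $n\ge Kk$, split the network as follows. Step 2 is an approximate form of Hersch's conformal centering [18].

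**Algorithm 1**

1. Map the balls to caps and choose distinct points $x_v\in C_v$. Let $\bar x$ be their mean.
2. While $|\bar x|>0.01$, apply to all points and caps the Lorentz boost of rapidity $s=|\bar x|$ along $e=\bar x/|\bar x|$, and recompute $\bar x$.
3. Draw uniform directions $\xi$ until $A=\{v:\xi\cdot z_v>0\}$ satisfies
$$\kappa(A)+\Lambda(\max\{|A|,|\bar A|\})<\Lambda(n).\tag{S3}$$

*Step 2 terminates.* Follow the null vectors $\rho_v(1,x_v)$, starting from $\rho_v=1$. A boost multiplies $\rho_v$ by $\cosh s-(e\cdot x_v)\sinh s$. As a function of $s$, the logarithm of this factor has derivative $-e\cdot x_v$ at zero and second derivative at most $1$. The mean of $\ln\rho_v$ thus falls by at least $s^2/2$ in each iteration.

On the other hand, $\rho_u\rho_v|x_u-x_v|^2$ is Lorentz invariant. If $\delta$ is the smallest initial distance between the points, then $\rho_u\rho_v\ge\delta^2/4$ for $u\ne v$. The mean of $\ln\rho_v$ therefore stays at least $\ln(\delta/2)$, and there are $O(\log(2/\delta))$ iterations.

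*Step 3 terminates.* The mean $\bar z$ of the cap centers satisfies $|\bar z|\le|\bar x|+n^{-1}\sum_v\theta_v$. By (2) with equal weights, this is at most $0.02$ for large $K$.

Put $S=n^{-1}\sum_v\operatorname{sgn}(\xi\cdot z_v)$, and let $\phi_{uv}$ be the angle between $z_u$ and $z_v$. The Goemans–Williamson inequality [19] states that $2\phi/\pi\ge0.878(1-\cos\phi)$ on $[0,\pi]$. Hence
$$\mathbb E S^2=\frac1{n^2}\sum_{u,v}\Big(1-\frac{2\phi_{uv}}\pi\Big)\le0.122+0.878|\bar z|^2<0.35^2 .$$
The larger side has $n(1+|S|)/2$ tensors, so its expected size is at most $0.675n$. This balance is independent of the dimension. By concavity, the second term of (S3) has mean at most $0.675^\alpha\Lambda(n)$.

Lemma 1, applied with $\epsilon/4$, gives for large $K$
$$\mathbb E\,\kappa(A)\le(1+\epsilon/2)\gamma_d\,\mu k^{1/d}n^\alpha=\frac{1+\epsilon/2}{1+\epsilon}(1-0.675^\alpha)\Lambda(n).$$
The left side of (S3) thus has mean at most $(1-\epsilon')\Lambda(n)$ for a constant $\epsilon'>0$. By Markov's inequality, each draw succeeds with probability at least $\epsilon'$.

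*Evaluation.* Inequality (S3) forces both sides to be nonempty. Split them recursively until fewer than $Kk$ tensors remain in each piece. This takes fewer than $n$ calls to Algorithm 1.

At each split, loop over the values of the cut indices, evaluate the two sides separately, and accumulate their products. Evaluate the final pieces by direct summation. Only the current index values and $O(n)$ scalars are stored. The cost satisfies $t(V)\le2^{\kappa(A)}[t(A)+t(\bar A)+2]$. By (S3) and induction, $t(V)\le(3n-2)\,2^{\Lambda(n)}M^{Kk}$. ∎

### Polynomial-space simulation: proof of Theorem 2(c)

We combine a shifted grid [20] with cuts in time, as used in Ref. [10]. Consider any $y\ge2$ tensors of the circuit network, with the values of all outgoing bonds fixed.

Impose a randomly shifted grid of side $s=(\lambda y)^{1/(d+1)}\ge1$. Each gate bond crosses between cells with probability at most $\sqrt d\,\lambda/s$. Some shift therefore cuts $O(\lambda y/s)=O(s^d)$ bonds, and it can be found by optimizing each coordinate separately.

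At most one cell contains more than $y/2$ of the tensors. That cell holds $O(s^d)$ qubits, so splitting its tensors at their median in time order cuts another $O(s^d)$ bonds. Every piece now has at most $\lceil y/2\rceil$ tensors.

Loop over the values of the cut bonds and evaluate the pieces recursively. This uses polynomial space. The number of pieces is at most $y\le2^{O(s^d)}$, so the worst-case time obeys
$$t(y)\le2^{O((\lambda y)^{d/(d+1)})}\,t(\lceil y/2\rceil).$$
The exponents are bounded by a geometric series, and hence $t(4G)=2^{O((\lambda G)^{d/(d+1)})}$. ∎
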